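\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\trig}{\mathrm{trig}}
\newcommand{\dr}{\mathrm{dr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\oLt}{\overline{L}^{\trig}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{remark}{Remark}
\newtheorem*{trigthm}{Theorem \ref{thm:trig}}
\newtheorem*{ratthm}{Theorem \ref{thm:rat}}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Sun's integral formula]{A short proof of Sun's integral formula for Heckman-Opdam hypergeometric functions}
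\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sun expressed the Heckman-Opdam hypergeometric functions and multivariate Bessel functions of type $A$, at positive integer parameter, as representation-valued integrals over orbits of $U_N$. We give a short proof of both formulas, constants included. At integral values of the spectral parameter the integral is a matrix coefficient of $U_N$, and Schur orthogonality identifies it in terms of a Jack polynomial. The general case follows because the Taylor coefficients of the integral are polynomials in the spectral parameter. The argument does not use quantum groups, rational Cherednik algebras, or the formula of Borodin-Gorin.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The hypergeometric functions of Heckman-Opdam \cite{HO} deform the spherical functions of a symmetric space by letting the root multiplicity $2k$ vary. In type $A$, Harish-Chandra's integral over a compact group represents them in every rank when $k = 1/2, 1, 2$. In \cite{Sun}, Sun found an integral formula of this kind for every positive integer $k$, in which the integrand takes values in a representation of $U_N$. He arrived at it as a quasi-classical limit of the trace formula of Etingof-Kirillov~Jr.\ \cite{EK} for Macdonald polynomials.

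In that limit, the argument $\lambda$ of the hypergeometric function comes from a highest weight of a quantum group, and the spectral parameter $s$ comes from the argument of a trace. This paper proves Sun's formula by exchanging the two roles. If $s - \rho$ is taken to be a highest weight, the integral is already a vector-valued character of the ordinary group $GL_N$ evaluated at $e^\lambda$, and orthogonality computes it. These values of $s$ determine the integral for all $s$.

The rest of the introduction fixes definitions, states the formulas, and compares our proof with earlier work.

\subsection{Heckman-Opdam hypergeometric functions and Jack polynomials}

Let $N \geq 2$ and $k \geq 1$ be integers (everything below is trivial for $N = 1$). Put $\rho = (\frac{N-1}{2}, \ldots, \frac{1-N}{2})$ and
\[
\Delta(z) = \prod_{i<j}(z_i - z_j), \qquad
\Delta^\trig(\lambda) = \prod_{i<j}\Big(e^{\frac{\lambda_i - \lambda_j}{2}} - e^{-\frac{\lambda_i - \lambda_j}{2}}\Big), \qquad
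\gamma_k = \frac{\Gamma(k)\Gamma(2k)\cdots\Gamma(Nk)}{\Gamma(k)^N}.
\]
For a symmetric polynomial $p$, let $\oLt_p(k)$ be the differential operator by which $p(D_1, \ldots, D_N)$ acts on symmetric functions of $\lambda$, where
\[
D_i = \partial_i + k\sum_{j > i} \frac{1}{1 - e^{\lambda_j - \lambda_i}}(1 - \sigma_{ij}) - k \sum_{j < i} \frac{1}{1 - e^{\lambda_i - \lambda_j}}(1 - \sigma_{ij}) - k\rho_i
\]
and $\sigma_{ij}$ is the transposition. These are the conjugated trigonometric Calogero-Moser Hamiltonians. All we need from their definition is that some power of $\Delta^\trig(\lambda)$ clears the poles of their coefficients. The hypergeometric system with spectral parameter $s \in \CC^N$ is
\begin{equation} \label{eq:system}
\oLt_p(k) f = p(s) f \qquad \text{for all symmetric $p$}.
\end{equation}

By a partition we mean an integer vector $\kappa$ with $\kappa_1 \geq \cdots \geq \kappa_N \geq 0$. The Jack polynomials $P_\kappa(z_1, \ldots, z_N)$ are homogeneous and symmetric, have lexicographically leading term $z^\kappa$, and are pairwise orthogonal on the torus $|z_1| = \cdots = |z_N| = 1$ for the weight $|\Delta(z)|^{2k}$; see \cite[VI.10]{Mac}. By the Gram-Schmidt process in each degree, these properties characterize them. Finally, let $\BB_k(\lambda, s)$ be the multivariate Bessel function, that is, the symmetric analytic solution of the rational analogue of (\ref{eq:system}) with value $1$ at $\lambda = 0$. We use the following standard relations among these three families.

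\begin{theorem}[\cite{HS, Opd, dJ}] \label{thm:known}
Let $s \in \CC^N$.
\begin{enumerate}
\item[(a)] The symmetric real-analytic solutions of (\ref{eq:system}) on $\RR^N$ are the multiples of a single function $\FF_k(\lambda, s)$ with $\FF_k(0, s) = 1$, the Heckman-Opdam hypergeometric function.
\item[(b)] If $s = \kappa + k\rho$ for a partition $\kappa$, then
\[
\FF_k(\lambda, s) = \gamma_k \prod_{i<j}\prod_{a=0}^{k-1}(s_i - s_j + a)^{-1} \cdot P_\kappa(e^\lambda).
\]
\item[(c)] For $\lambda \in \RR^N$, we have $\lim_{\eps \to 0^+} \FF_k(\eps\lambda, s/\eps) = \BB_k(\lambda, s)$.
\end{enumerate}
\end{theorem}

Part (a) is in \cite[Part I, Chapter 4]{HS} and \cite{Opd}, and (b) is \cite[Part I, (4.4.10)]{HS} together with \cite[Proposition 3.3]{BO}. Both are recalled for type $A$ in \cite[Sections 1 and 3]{ST}. For (c), see \cite[Theorem 4.12]{dJ} or \cite{BSO}. These sources take $\sum_i \lambda_i = \sum_i s_i = 0$, and the general case differs by the factor $\exp(\frac{1}{N}\sum_i \lambda_i \sum_j s_j)$. The constant in (b) is the leading coefficient by which $\FF_k$ is normalized in \cite{Sun}.

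\subsection{Coadjoint and dressing orbits}

We identify a vector with the corresponding diagonal matrix, and we write $X_l$ for the upper left $l \times l$ corner of a matrix $X$, with $\det(X_0) = 1$. For real $z_1 > \cdots > z_N$, the set $\OO_z = \{u z u^{-1} \mid u \in U_N\}$ is a coadjoint orbit. Let $d\mu_z$ be the Liouville measure of its Kirillov-Kostant-Souriau form.

The dual Poisson-Lie group of $U_N$ consists of the upper triangular matrices with positive diagonal, and $b \mapsto b^*b$ identifies it with the positive definite Hermitian matrices. For $\Lambda = e^\lambda$ with $\lambda_1 > \cdots > \lambda_N$, this makes $\OO_\Lambda$ a dressing orbit. It therefore has a second symplectic form, whose Liouville measure we call $d\mu^\dr_\Lambda$. Both measures are normalized as in \cite{Sun}; the details are in Subsection \ref{ss:liouville}.

\subsection{The main results}

The representation $W_{k-1} = \Sym^{(k-1)N}\CC^N \otimes (\det)^{-(k-1)}$ has a one-dimensional zero weight space $\CC \cdot w$, which we identify with $\CC$ by $w \mapsto 1$. Writing $\pi$ for the action, define maps from $\OO_\lambda$ and $\OO_\Lambda$ to $W_{k-1}$ by
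\[
f_{k-1}(u\lambda u^{-1}) = F_{k-1}(u\Lambda u^{-1}) = \pi(u) w.
\]
We prove the following two statements, which are Theorems 5.1 and 4.1 of \cite{Sun}.

\begin{trigthm}
For $\lambda_1 > \cdots > \lambda_N$, $\Lambda = e^\lambda$, and $s \in \CC^N$, we have
\[
\FF_k(\lambda, s) = \frac{\gamma_k}{\Delta^\trig(\lambda)^k \prod_{a=1}^{k-1}\prod_{i<j}(s_i - s_j - a)} \int_{\OO_\Lambda} F_{k-1}(X) \prod_{l=1}^N \left(\frac{\det(X_l)}{\det(X_{l-1})}\right)^{s_l} d\mu^\dr_\Lambda.
\]
\end{trigthm}

\begin{ratthm}
For $\lambda_1 > \cdots > \lambda_N$ and $s \in \CC^N$, we have
\[
\BB_k(\lambda, s) = \frac{\gamma_k}{\Delta(\lambda)^k \Delta(s)^{k-1}} \int_{\OO_\lambda} f_{k-1}(X)\, e^{\sum_l s_l X_{ll}}\, d\mu_\lambda.
\]
\end{ratthm}

\begin{remark}
We prove both identities with denominators cleared, in which form they hold for every $s$. When written as integrals over $U_N$, as in (\ref{eq:haar}) and (\ref{eq:haar-rat}), they also hold for every $\lambda \in \RR^N$.
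\end{remark}

\subsection{Existing proofs and related work}

The only earlier treatments of these formulas that we know are the two in \cite{Sun}. One integrates over the Gelfand-Tsetlin tori and expresses the resulting matrix elements through higher Calogero-Moser Hamiltonians, by comparing rational Cherednik algebras of different ranks. Integration by parts then reduces the theorems to the integral formulas of Borodin-Gorin \cite{BG} and Guhr-Kohler \cite{GK}. The other degenerates traces of $U_q(\mathfrak{gl}_N)$-intertwiners to integrals over dressing orbits. These arguments also explain how the formulas are related to \cite{BG} and to quantum groups, which ours does not attempt.

The work closest to our proof is that of Etingof-Kirillov~Jr.\ \cite{EK} and Etingof-Frenkel-Kirillov~Jr.\ \cite{EFK}. The method of recognizing a vector-valued character from its divisibility, leading term, and orthogonality is theirs, and Proposition \ref{prop:poly} is their construction of Jack polynomials in integral form, with an explicit constant. We prove it from scratch. The constant comes from a rank one reduction in the manner of Gindikin-Karpelevich \cite{GiK}, using a factorization of Haar measure that goes back to Hurwitz \cite{Hur}. The density of $d\mu^\dr_\Lambda$ with respect to invariant measure is also known (see \cite{EL, AMW}), and we include a derivation.

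Passing from polynomial to general spectral parameters is a familiar step, often made with Carlson's theorem. A recent example is the work of McSwiggen-Sahi \cite{MS}, who obtain a different integral representation, by a positive measure, for all $k \geq 0$. We use polynomiality of Taylor coefficients instead, which requires no growth estimates. For Jack polynomials this polynomiality appears in the binomial formula of Okounkov-Olshanski \cite{OO}. Our contribution is the observation that these elementary ingredients suffice for Sun's theorems.

\subsection{Outline of method and organization}

Section \ref{sec:setup} rewrites the orbit integrals as averages over $U_N$. Section \ref{sec:poly} evaluates the average when its exponent is a partition. Section \ref{sec:trig} extends the result to all $s$, which gives Theorem \ref{thm:trig}, and Section \ref{sec:rat} rescales it to obtain Theorem \ref{thm:rat}. The one computation in the proof, a product of beta integrals, is deferred to Section \ref{sec:tech}. Beyond basic representation theory of $U_N$, we quote only Theorems \ref{thm:known} and \ref{thm:gt}, which describe the functions and the measures appearing in the statements.

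\section{Geometric setup} \label{sec:setup}

\subsection{Notations}

From now on $m = k - 1$. Let $T \subset U_N$ be the diagonal torus. All Haar measures have mass $1$. We realize $W_{k-1}$ as the homogeneous polynomials of degree $mN$ in $x_1, \ldots, x_N$. For $g \in GL_N(\CC)$, the operator $\pi(g)$ substitutes $x_j \mapsto \sum_i g_{ij}x_i$ and multiplies by $\det(g)^{-m}$, and $w = (x_1 \cdots x_N)^m$. Fix a $U_N$-invariant inner product. Then $\Pi = \int_T \pi(t)\,dt$ is the orthogonal projection onto $\CC \cdot w$, and it kills every other monomial.

For positive definite $X$ and $s \in \CC^N$, set
\[
\xi_s(X) = \prod_{l=1}^N \left(\frac{\det(X_l)}{\det(X_{l-1})}\right)^{s_l} = \prod_{l=1}^N \det(X_l)^{s_l - s_{l+1}}, \qquad s_{N+1} := 0.
\]
If $s$ is a partition, $\xi_s$ is a polynomial, and we allow $X$ to be any complex matrix.

\subsection{Liouville measures} \label{ss:liouville}

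For $X \in \OO_z$ and $l < N$, let $y^l_1 \geq \cdots \geq y^l_l$ be the eigenvalues of $X_l$. The point $(y^l_i)$ lies in the Gelfand-Tsetlin polytope, defined by $y^{l+1}_i \geq y^l_i \geq y^{l+1}_{i+1}$ with $y^N = z$. We recall the Gelfand-Tsetlin integrable systems in the form given in \cite[Sections 1 and 2]{AM}.

\begin{theorem}[\cite{GS, FR, AM}] \label{thm:gt}
The part of $\OO_z$ lying over the interior of the polytope is a principal bundle for a torus of dimension $N(N-1)/2$. The torus action is Hamiltonian for the Kirillov-Kostant-Souriau form, with moment map $(y^l_i)$. If $z_N > 0$, the same action is Hamiltonian for the dressing form, with moment map $(\log y^l_i)$.
\end{theorem}

The rest of $\OO_z$ lies in a proper real algebraic subset, so it has measure zero. In action-angle coordinates, with $d\theta$ the Haar measure on the fibers, the two Liouville measures are therefore
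\begin{equation} \label{eq:action-angle}
d\mu_z = d\theta \prod_{l, i} dy^l_i \qquad \text{and} \qquad d\mu^\dr_z = d\theta \prod_{l, i} d\log y^l_i.
\end{equation}

\begin{remark}
In \cite{AM, Sun} the identification of the dual group with positive matrices is printed as $b \mapsto (b^*b)^{1/2}$. We use $b^*b$, which is the map compatible with taking corners. The measures (\ref{eq:action-angle}) are exactly those integrated against in \cite[Sections 2, 4 and 5]{Sun}.
\end{remark}

\begin{prop} \label{prop:measure}
For $\lambda_1 > \cdots > \lambda_N$, $\Lambda = e^\lambda$, and continuous $\phi$, we have
\[
\int_{\OO_\lambda} \phi\, d\mu_\lambda = \frac{\Delta(\lambda)}{\Delta(\rho)} \int_{U_N} \phi(u\lambda u^{-1})\, du
\qquad \text{and} \qquad
\int_{\OO_\Lambda} \phi\, d\mu^\dr_\Lambda = \frac{\Delta^\trig(\lambda)}{\Delta(\rho)} \int_{U_N} (\phi\,\xi_{-\rho})(u\Lambda u^{-1})\, du.
\]
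\end{prop}
\begin{proof}
The measure $d\mu_z$ is $U_N$-invariant, and its mass is the volume of the polytope. Integrating the Vandermonde determinant row by row gives $\int \Delta(y^l)\,dy^l = \Delta(y^{l+1})/l!$, so this volume is $\Delta(z)/(1! \cdots (N-1)!) = \Delta(z)/\Delta(\rho)$. This proves the first formula. By (\ref{eq:action-angle}), we have
\[
d\mu^\dr_\Lambda = \prod_{l < N}\det(X_l)^{-1}\, d\mu_\Lambda = \det(\Lambda)^{-\frac{N-1}{2}}\,\xi_{-\rho}(X)\, d\mu_\Lambda.
\]
The second formula follows from the first, because $\det(\Lambda)^{-\frac{N-1}{2}}\Delta(e^\lambda) = \Delta^\trig(\lambda)$.
\end{proof}

\subsection{An operator-valued average}

Define
\[
A_s(X) = \int_{U_N} \xi_s(uXu^{-1})\,\pi(u)\, du.
\]
Haar measure is bi-invariant, and $\xi_s$ is invariant under conjugation by $T$. Hence
\begin{equation} \label{eq:equiv}
A_s(h^{-1}Xh) = A_s(X)\,\pi(h) \quad (h \in U_N) \qquad \text{and} \qquad \pi(t)A_s(X) = A_s(X) \quad (t \in T).
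\end{equation}
For diagonal $z$, averaging these relations over $h, t \in T$ gives $A_s(z) = \Pi A_s(z) \Pi$. Thus there is a scalar $J_s(z)$ with
\begin{equation} \label{eq:J}
A_s(z) = J_s(z)\,\Pi, \qquad \text{and in particular} \qquad \int_{U_N} \xi_s(uzu^{-1})\,\pi(u)w\, du = J_s(z)\, w.
\end{equation}

\section{The polynomial case} \label{sec:poly}

\subsection{Statement of the result}

For a partition $\nu$, the function $J_\nu(z)$ is a homogeneous polynomial in $z$. Put $\delta = (N-1, \ldots, 1, 0)$ and
\[
c_\nu = \Delta(\rho) \prod_{i<j} b(\nu_i - \nu_j + j - i), \qquad \text{where} \qquad b(n) = \frac{(n-1)(n-2)\cdots(n-m)}{n(n+1)\cdots(n+m)}.
\]

\begin{prop} \label{prop:poly}
If $\kappa$ is a partition and $\nu = \kappa + m\delta$, then $J_\nu(z) = c_\nu\, \Delta(z)^m P_\kappa(z)$.
\end{prop}

\subsection{Divisibility and the leading coefficient}

\begin{lemma} \label{lem:div}
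For every partition $\nu$, the quotient $J_\nu(z)/\Delta(z)^m$ is a symmetric polynomial.
\end{lemma}
\begin{proof}
A permutation matrix $\sigma$ multiplies $w$ by $\operatorname{sgn}(\sigma)^m$, so the quotient is symmetric by (\ref{eq:equiv}). It therefore suffices to show that $(z_1 - z_2)^m$ divides $J_\nu$.

The first relation in (\ref{eq:equiv}) is holomorphic in $h$, so it holds for all $h \in GL_N(\CC)$. Let $E_{12}$ be the matrix unit and take $h = 1 + E_{12}/(z_1 - z_2)$. Then $h^{-1}zh = z + E_{12}$, and $\pi(h)$ is the substitution $x_2 \mapsto x_2 + x_1/(z_1 - z_2)$. Applying the relation to $v = x_2^{2m}(x_3 \cdots x_N)^m$ gives
\[
A_\nu(z + E_{12})\,v = J_\nu(z)\,\Pi\,\pi(h)\,v = \binom{2m}{m}\frac{J_\nu(z)}{(z_1 - z_2)^m}\, w.
\]
The left side is a polynomial in $z$.
\end{proof}

The next lemma will give the leading coefficient of $J_\nu$. It is proved in Section \ref{sec:tech}.

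\begin{lemma} \label{lem:lead}
For every partition $\nu$, we have $\int_{U_N} |\xi_\nu(u)|^2\,\pi(u)w\,du = c_\nu\, w$.
\end{lemma}

\subsection{Proof of Proposition \ref{prop:poly}}

For $\nu = \kappa + m\delta$ and $i < j$ we have $\nu_i - \nu_j + j - i > m$, so $c_\nu \neq 0$. By Lemma \ref{lem:div}, $Q_\kappa = J_\nu/(c_\nu\Delta^m)$ is a homogeneous symmetric polynomial. We check that the $Q_\kappa$ have the two remaining properties that characterize the $P_\kappa$.

The unit vector $v_\nu = \bigotimes_l (e_1 \wedge \cdots \wedge e_l)^{\otimes(\nu_l - \nu_{l+1})}$ is a highest weight vector. It generates the irreducible representation $L_\nu$, and $\xi_\nu(g) = \langle g v_\nu, v_\nu\rangle$. Decomposing $u^{-1}v_\nu$ into its components of weight $\eta$, we get
\[
\xi_\nu(uzu^{-1}) = \langle z u^{-1}v_\nu, u^{-1}v_\nu\rangle = \sum_\eta \|(u^{-1}v_\nu)_\eta\|^2 z^\eta = |\xi_\nu(u)|^2 z^\nu + (\text{lexicographically lower terms}).
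\]
By (\ref{eq:J}) and Lemma \ref{lem:lead}, the leading term of $J_\nu$ is $c_\nu z^\nu$. That of $\Delta^m$ is $z^{m\delta}$, so that of $Q_\kappa$ is $z^\kappa$.

Now let $\kappa' \neq \kappa$ and $\nu' = \kappa' + m\delta$. As functions of $g \in U_N$, the entries of $A_\nu(g)$ and $A_{\nu'}(g)$ are linear combinations of matrix coefficients of $L_\nu$ and $L_{\nu'}$, respectively. By (\ref{eq:equiv}) and (\ref{eq:J}), $\Tr(A_\nu(g)A_{\nu'}(g)^*)$ is a class function equal to $J_\nu\overline{J_{\nu'}}$ on $T$. Schur orthogonality and Weyl's integration formula therefore give
\[
0 = \int_{U_N}\Tr\big(A_\nu(g)A_{\nu'}(g)^*\big)\,dg = \frac{1}{N!}\int_T J_\nu\overline{J_{\nu'}}\,|\Delta|^2\,dt = \frac{c_\nu c_{\nu'}}{N!}\int_T Q_\kappa\overline{Q_{\kappa'}}\,|\Delta|^{2k}\,dt.
\]
Hence $Q_\kappa = P_\kappa$ for all $\kappa$. \qed

\section{The trigonometric case} \label{sec:trig}

\subsection{Statement of the result}

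\begin{theorem} \label{thm:trig}
For $\lambda_1 > \cdots > \lambda_N$, $\Lambda = e^\lambda$, and $s \in \CC^N$, we have
\[
\gamma_k \int_{\OO_\Lambda} F_{k-1}(X)\,\xi_s(X)\, d\mu^\dr_\Lambda = \prod_{a=1}^{k-1}\prod_{i<j}(s_i - s_j - a) \cdot \Delta^\trig(\lambda)^k\, \FF_k(\lambda, s)\, w.
\]
\end{theorem}

By Proposition \ref{prop:measure} and (\ref{eq:J}), the integral equals $\Delta(\rho)^{-1}\Delta^\trig(\lambda)J_{s-\rho}(e^\lambda)\,w$. So it is enough to show, for all $\lambda \in \RR^N$ and $s \in \CC^N$, that
\begin{equation} \label{eq:haar}
J_{s-\rho}(e^\lambda) = C(s)\,\Delta^\trig(\lambda)^m\,\FF_k(\lambda, s), \qquad \text{where} \qquad C(s) = \frac{\Delta(\rho)}{\gamma_k}\prod_{a=1}^{m}\prod_{i<j}(s_i - s_j - a).
\end{equation}

\subsection{Interpolation in the spectral parameter}

Let $\Sigma = \{\kappa + k\rho \mid \kappa \text{ a partition}\}$. Let $\cA$ be the algebra of functions $f(\lambda, s)$ on $\RR^N \times \CC^N$ which are real-analytic in $\lambda$ for each $s$ and whose Taylor coefficients at $\lambda = 0$ are polynomials in $s$. It is closed under differentiation in $\lambda$ and under linear substitutions in $\lambda$.

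\begin{lemma} \label{lem:interp}
Let $f \in \cA$.
\begin{enumerate}
\item[(a)] If $f(\cdot, s) = 0$ for all $s \in \Sigma$, then $f = 0$.
\item[(b)] If $f(\lambda, s)/\Delta^\trig(\lambda)^m$ extends real-analytically to $\RR^N$ for all $s \in \Sigma$, then it extends to an element of $\cA$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the coordinates $s_1 - s_2, \ldots, s_{N-1} - s_N, s_N$, the set $\Sigma$ is a product of infinite sets, so a polynomial vanishing on $\Sigma$ is zero. In (a), all Taylor coefficients of $f$ therefore vanish, and $f = 0$ by analyticity.

For (b), suppose an element $g \in \cA$ vanishes on the hyperplane $\lambda_i = \lambda_j$ for all $s \in \Sigma$. Substituting $\lambda_j$ for $\lambda_i$ and applying (a), we see that it vanishes there for all $s$. Then $g/(\lambda_i - \lambda_j)$ is real-analytic on $\RR^N$. In linear coordinates that include $\lambda_i - \lambda_j$, its Taylor coefficients are among those of $g$, so it lies in $\cA$. We may thus divide $f$ by the linear factors of $\Delta(\lambda)^m$ one at a time without leaving $\cA$. Finally, $\Delta(\lambda)/\Delta^\trig(\lambda)$ is real-analytic on $\RR^N$ and independent of $s$.
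\end{proof}

\subsection{Proof of Theorem \ref{thm:trig}}

First let $s = \kappa + k\rho \in \Sigma$ and $\nu = \kappa + m\delta$. Then $s - \rho = \nu - \frac{m(N-1)}{2}(1, \ldots, 1)$, so Proposition \ref{prop:poly} gives
\[
J_{s-\rho}(e^\lambda) = \det(e^\lambda)^{-\frac{m(N-1)}{2}}J_\nu(e^\lambda) = c_\nu\,\Delta^\trig(\lambda)^m P_\kappa(e^\lambda).
\]
Since $\nu_i - \nu_j + j - i = s_i - s_j$, Theorem \ref{thm:known}(b) says that $c_\nu P_\kappa(e^\lambda) = C(s)\FF_k(\lambda, s)$. This proves (\ref{eq:haar}) for $s \in \Sigma$.

For general $s$, write $\xi_{s-\rho}(ue^\lambda u^{-1}) = \exp\sum_l (s_l - \rho_l)H_l(u, \lambda)$, where $H_l(u, \lambda)$ is the value of $\log(\det(X_l)/\det(X_{l-1}))$ at $X = ue^\lambda u^{-1}$. Each $H_l$ is real-analytic on $U_N \times \RR^N$ and vanishes at $\lambda = 0$. A $\lambda$-derivative of order $n$ of the exponential at $\lambda = 0$ is therefore a polynomial in $s$ of degree at most $n$, with coefficients continuous in $u$. Integrating over the compact group $U_N$ shows that $J_{s-\rho}(e^\lambda) \in \cA$. By Lemma \ref{lem:interp}(b) and the case $s \in \Sigma$, we obtain
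\[
G(\lambda, s) := J_{s-\rho}(e^\lambda)/\Delta^\trig(\lambda)^m \in \cA.
\]
Let $\sigma$ be a permutation, let $p$ be a symmetric polynomial, and choose $d$ so that $\Delta^\trig(\lambda)^d\,\oLt_p(k)$ has real-analytic coefficients. The three functions
\[
G(\sigma\lambda, s) - G(\lambda, s), \qquad \Delta^\trig(\lambda)^d\big(\oLt_p(k) - p(s)\big)G(\lambda, s), \qquad G(0, s) - C(s)
\]
lie in $\cA$. They vanish for $s \in \Sigma$, where $G = C(s)\FF_k$, so they vanish identically by Lemma \ref{lem:interp}(a). Thus, for every $s$, the function $G(\cdot, s)$ is a symmetric real-analytic solution of (\ref{eq:system}) with value $C(s)$ at the origin. By Theorem \ref{thm:known}(a) it equals $C(s)\FF_k(\cdot, s)$, which is (\ref{eq:haar}). \qed

\section{The rational case} \label{sec:rat}

\begin{theorem} \label{thm:rat}
For $\lambda_1 > \cdots > \lambda_N$ and $s \in \CC^N$, we have
\[
\gamma_k\int_{\OO_\lambda} f_{k-1}(X)\,e^{\sum_l s_l X_{ll}}\,d\mu_\lambda = \Delta(s)^{k-1}\Delta(\lambda)^k\,\BB_k(\lambda, s)\,w.
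\]
\end{theorem}
\begin{proof}
Replace $(\lambda, s)$ by $(\eps\lambda, s/\eps)$ in (\ref{eq:haar}) and let $\eps \to 0^+$. Since $ue^{\eps\lambda}u^{-1} = 1 + \eps\, u\lambda u^{-1} + O(\eps^2)$, we have $H_l(u, \eps\lambda) = \eps\,(u\lambda u^{-1})_{ll} + O(\eps^2)$ uniformly in $u$. On the right side, the powers of $\eps$ in $C(s/\eps)$ and $\Delta^\trig(\eps\lambda)^m$ cancel. By (\ref{eq:J}) and Theorem \ref{thm:known}(c), the limit is
\begin{equation} \label{eq:haar-rat}
\int_{U_N} e^{\sum_l s_l (u\lambda u^{-1})_{ll}}\,\pi(u)w\,du = \frac{\Delta(\rho)}{\gamma_k}\,\Delta(s)^m\Delta(\lambda)^m\,\BB_k(\lambda, s)\,w.
\end{equation}
Now apply the first formula of Proposition \ref{prop:measure}.
\end{proof}

\section{Proof of Lemma \ref{lem:lead}} \label{sec:tech}

\subsection{A rank one integral}

For $i < j$, let $K_{ij} \subset U_N$ be the copy of $SU_2$ acting in the plane of $e_i$ and $e_j$. We write its elements as $g = \left(\begin{smallmatrix}\alpha & \beta \\ -\bar\beta & \bar\alpha\end{smallmatrix}\right)$. Under Haar measure, $t = |\alpha|^2 \in [0, 1]$ and the arguments of $\alpha$ and $\beta$ are independent and uniform. For a positive integer $n$, we claim that
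\begin{equation} \label{eq:rank-one}
M_{ij}(n) := \int_{K_{ij}} t^{n-1}\pi(g)\,dg \qquad \text{satisfies} \qquad M_{ij}(n)\,w = b(n)\,w.
\end{equation}
Conjugation by $T$ preserves $K_{ij}$ and $t$. So $M_{ij}(n)$ commutes with $\pi(T)$, and $M_{ij}(n)w$ is a multiple of $w$. The coefficient of $w$ in $\pi(g)w$ is that of $x_i^m x_j^m$ in $(\alpha x_i - \bar\beta x_j)^m(\beta x_i + \bar\alpha x_j)^m$, namely
\[
\sum_{a=0}^m\binom{m}{a}^2 t^{m-a}(t-1)^a = \frac{1}{m!}\frac{d^m}{dt^m}\big(t^m(t-1)^m\big)
\]
by the Leibniz rule. Integrating by parts $m$ times, we find that the multiple is
\[
\frac{1}{m!}\int_0^1 t^{n-1}\frac{d^m}{dt^m}\big(t^m(t-1)^m\big)\,dt = \frac{(n-1)\cdots(n-m)}{m!}\int_0^1 t^{n-1}(1-t)^m\,dt = b(n).
\]

\subsection{Reduction to rank one}

Embed $U_j$ in $U_N$ as the upper left block, and put $R_j = \int_{U_j}|\xi_\nu(u)|^2\pi(u)\,du$. We must compute $R_N w$. As $U_1 \subset T$, we have $R_1 w = w$.

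Fix $j \geq 2$. Choose independent random elements $g_i \in K_{ij}$ for $i < j$, with parameters $\alpha_i, \beta_i, t_i$ and with density $(j-i)\,t_i^{j-i-1}$ relative to Haar measure. Their product $r = g_{j-1}\cdots g_1$ satisfies
\[
r e_j = (\beta_1,\ \bar\alpha_1\beta_2,\ \ldots,\ \bar\alpha_1\cdots\bar\alpha_{j-2}\beta_{j-1},\ \bar\alpha_1\cdots\bar\alpha_{j-1}) \in \CC^j.
\]
The squared moduli of these coordinates are $1 - t_1,\ t_1(1 - t_2),\ \ldots,\ t_1\cdots t_{j-1}$. This parametrization of the simplex has Jacobian $\prod_i t_i^{j-i-1}$, so they are uniformly distributed on it. Given the $t_i$, the arguments of the coordinates are independent and uniform. Hence $re_j$ is uniform on the unit sphere $U_j/U_{j-1}$. It follows that $rh$ is Haar distributed on $U_j$ when $h$ is an independent Haar element of $U_{j-1}$.

For $i < j$ we have $re_i \in \alpha_i e_i + \operatorname{span}(e_{i+1}, \ldots, e_j)$, so the corner $r_{j-1}$ is lower triangular with diagonal entries $\alpha_i$. Consequently $\det((rh)_l) = \alpha_1\cdots\alpha_l\det(h_l)$ for $l < j$. For $l \geq j$, both $\det((rh)_l)$ and $\det(h_l)$ have modulus $1$. Therefore
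\[
|\xi_\nu(rh)|^2 = |\xi_\nu(h)|^2\prod_{i<j}t_i^{\nu_i - \nu_j},
\]
where the product is over $i$ only. Multiplying by $\pi(rh) = \pi(g_{j-1})\cdots\pi(g_1)\pi(h)$ and taking expectations gives
\[
R_j = (j-1)!\; M_{j-1, j}(n_{j-1, j})\cdots M_{1j}(n_{1j})\,R_{j-1}, \qquad n_{ij} = \nu_i - \nu_j + j - i.
\]
By (\ref{eq:rank-one}) and induction on $j$, we conclude that $R_N w = 1!\cdots(N-1)!\prod_{1 \leq i<j \leq N}b(n_{ij})\,w = c_\nu\,w$. \qed

\begin{thebibliography}{AMW01}

\bibitem[AM07]{AM} A.~Alekseev and E.~Meinrenken, \emph{Ginzburg-Weinstein via Gelfand-Zeitlin}, J. Differential Geom. \textbf{76} (2007), 1--34. arXiv:math/0506112.

\bibitem[AMW01]{AMW} A.~Alekseev, E.~Meinrenken, and C.~Woodward, \emph{Linearization of Poisson actions and singular values of matrix products}, Ann. Inst. Fourier \textbf{51} (2001), 1691--1717.

\bibitem[BG15]{BG} A.~Borodin and V.~Gorin, \emph{General $\beta$-Jacobi corners process and the Gaussian free field}, Comm. Pure Appl. Math. \textbf{68} (2015), 1774--1844.

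\bibitem[BO93]{BO} R.~Beerends and E.~Opdam, \emph{Certain hypergeometric series related to the root system $BC$}, Trans. Amer. Math. Soc. \textbf{339} (1993), 581--609.

\bibitem[BSO05]{BSO} S.~Ben Sa\"id and B.~{\O}rsted, \emph{Bessel functions for root systems via the trigonometric setting}, Int. Math. Res. Not. (2005), no.~9, 551--585.

\bibitem[dJ06]{dJ} M.~de Jeu, \emph{Paley-Wiener theorems for the Dunkl transform}, Trans. Amer. Math. Soc. \textbf{358} (2006), 4225--4250.

\bibitem[EFK95]{EFK} P.~Etingof, I.~Frenkel, and A.~Kirillov~Jr., \emph{Spherical functions on affine Lie groups}, Duke Math. J. \textbf{80} (1995), 59--90. arXiv:hep-th/9407047.

\bibitem[EK94]{EK} P.~Etingof and A.~Kirillov~Jr., \emph{Macdonald's polynomials and representations of quantum groups}, Math. Res. Lett. \textbf{1} (1994), 279--296.

\bibitem[EL99]{EL} S.~Evens and J.-H.~Lu, \emph{Poisson harmonic forms, Kostant harmonic forms, and the $S^1$-equivariant cohomology of $K/T$}, Adv. Math. \textbf{142} (1999), 171--220.

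\bibitem[FR95]{FR} H.~Flaschka and T.~Ratiu, \emph{A convexity theorem for Poisson actions of compact Lie groups}, IHES preprint, 1995.

\bibitem[GK62]{GiK} S.~Gindikin and F.~Karpelevich, \emph{Plancherel measure for Riemannian symmetric spaces of nonpositive curvature}, Dokl. Akad. Nauk SSSR \textbf{145} (1962), 252--255.

\bibitem[GK02]{GK} T.~Guhr and H.~Kohler, \emph{Recursive construction for a class of radial functions. I. Ordinary space}, J. Math. Phys. \textbf{43} (2002), 2707--2740.

\bibitem[GS83]{GS} V.~Guillemin and S.~Sternberg, \emph{The Gelfand-Cetlin system and quantization of the complex flag manifolds}, J. Funct. Anal. \textbf{52} (1983), 106--128.

\bibitem[HO87]{HO} G.~Heckman and E.~Opdam, \emph{Root systems and hypergeometric functions I}, Compositio Math. \textbf{64} (1987), 329--352.

\bibitem[HS94]{HS} G.~Heckman and H.~Schlichtkrull, \emph{Harmonic Analysis and Special Functions on Symmetric Spaces}, Perspectives in Mathematics 16, Academic Press, 1994.

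\bibitem[Hur97]{Hur} A.~Hurwitz, \emph{\"Uber die Erzeugung der Invarianten durch Integration}, Nachr. Ges. Wiss. G\"ottingen (1897), 71--90.

\bibitem[Mac95]{Mac} I.~G.~Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[MS26]{MS} C.~McSwiggen and S.~Sahi, \emph{The Opdam-Cherednik kernel is the Laplace transform of a positive measure}, preprint, 2026. arXiv:2606.15185.

\bibitem[OO97]{OO} A.~Okounkov and G.~Olshanski, \emph{Shifted Jack polynomials, binomial formula, and applications}, Math. Res. Lett. \textbf{4} (1997), 69--78.

\bibitem[Opd95]{Opd} E.~Opdam, \emph{Harmonic analysis for certain representations of graded Hecke algebras}, Acta Math. \textbf{175} (1995), 75--121.

\bibitem[ST18]{ST} N.~Shimeno and Y.~Tamaoka, \emph{The hypergeometric function for the root system of type $A$ with a certain degenerate parameter}, 2018. arXiv:1801.05176.

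\bibitem[Sun14]{Sun} Y.~Sun, \emph{A new integral formula for Heckman-Opdam hypergeometric functions}, 2014. arXiv:1406.3772.

\end{thebibliography}

\end{document}
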